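\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{\bfseries Multivariate central limit theorems for Rademacher functionals\\ via the trapezoidal rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the Malliavin-Stein bound of Krokowski and Th\"ale for vectors of functionals of a non-symmetric, non-homogeneous infinite Rademacher sequence. It uses no discrete chain rule. If one averages over a coordinate before expanding anything, the error in the discrete integration by parts formula becomes the error of a two-point quadrature rule on $[0,1]$. This also removes a fourth moment assumption and gives the optimal constant in each of the three terms of the bound. The multivariate second-order Poincar\'e inequality follows with smaller constants.
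\end{abstract}

\section{Introduction}

Let $X=(X_k)_{k\in\NN}$ be independent random signs with $P(X_k=1)=p_k\in(0,1)$ and $P(X_k=-1)=q_k:=1-p_k$. A measurable real function $F$ of $X$ is called a Rademacher functional. Its discrete Malliavin derivative is $D_kF=\sqrt{p_kq_k}\,(F_k^+-F_k^-)$, where $F_k^\pm$ is obtained by setting $X_k=\pm1$. Krokowski and Th\"ale \cite[Theorem 3.1]{KT} bounded the distance between a vector $\bF=(F_1,\ldots,F_d)$ of such functionals and a Gaussian vector, for test functions with four bounded derivatives, by a sum $A_1+A_2+A_3$. The first term compares the target covariance with a random matrix built from Malliavin operators. The second is cubic in the derivatives and vanishes for symmetric signs, and the third is quartic. They deduced a second-order Poincar\'e inequality \cite[Theorem 3.7]{KT} and applied it to random graphs and random cubical complexes.

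Most of their proof concerns an approximate chain rule for $D_kf(\bF)$ and its consequences. Two rounds of Taylor expansions produce four remainders and a second-order term containing $X_k$. That term is then averaged by a Fubini argument, which uses a fourth moment condition and a consequence of Mehler's formula. This note avoids all of these steps. Its content is as follows.
\begin{itemize}
\item[(i)] We prove the main theorem of \cite{KT} from Parseval's identity, the trapezoidal rule and Gaussian interpolation. The point is that $\nabla f(\bF)$ is only ever multiplied by quantities that do not depend on $X_k$. It can therefore be replaced at the outset by $p_k\nabla f(\bF_k^+)+q_k\nabla f(\bF_k^-)$. What remains is to compare $\int_0^1\varphi'(s)\,ds$ with $p_k\varphi'(1)+q_k\varphi'(0)$ for a function $\varphi$ of one real variable. The bias of the weights gives $A_2$, and the error of the trapezoidal rule gives $A_3$.
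\item[(ii)] The resulting bound is $A_1+\frac23A_2+\frac1{10}A_3$, and it holds without the fourth moment condition. We show that none of the three constants can be lowered.
\item[(iii)] We derive the second-order Poincar\'e inequality with constants no larger than those in \cite{KT}, so that the applications given there are covered as well.
\end{itemize}

\smallskip

The Malliavin-Stein method for Rademacher functionals is due to Nourdin, Peccati and Reinert \cite{NPR}. Their chain rule was extended to non-symmetric signs by Privault and Torrisi \cite{PT}, and to vectors by Krokowski, Reichenbachs and Th\"ale \cite{KRT1}, who proved the symmetric case of the theorem. Shorter chain rules were found by Zheng \cite{Zheng} and, for vectors of functions of general independent variables, by Dung \cite{Dung}. They lead to a cubic error term without the factor $|p_k-q_k|$ and so do not give the theorem of \cite{KT}. For a normalized sum of $n$ symmetric signs, for instance, they yield the order $n^{-1/2}$ instead of $n^{-1}$. The later work \cite{Dobler,ERTZ} concerns univariate bounds in the Wasserstein and Kolmogorov distances.

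Several of our ingredients are borrowed. The interpolation is the smart path method \cite{Tal03}, as used in \cite{PZ,KRT1,KT}, and we integrate along the path as in \cite{Dung}. The covariance identity is standard \cite{NPR,Privault}. For a single sign, the comparison in (i) is the comparison of a two-point law with its zero bias transform, which is uniform, see Goldstein and Reinert \cite{GR}. Approximate integration by parts for one random sign also appears in spin glass theory \cite{Tal02}. The passage to second-order derivatives follows Last, Peccati and Schulte \cite{LPS} and \cite{KRT2,KT}. The new step is to use the one-variable comparison, conditionally on all other coordinates, in place of the chain rule.

\smallskip

Section \ref{sec:calculus} derives the few facts of discrete Malliavin calculus that are needed. The main theorem is proved in Section \ref{sec:main} and the second-order Poincar\'e inequality in Section \ref{sec:poincare}. Section \ref{sec:sums} treats weighted sums and the optimality of the constants. Statements of \cite{KT} are numbered as in its arXiv version of January 2017.

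\section{Elements of discrete Malliavin calculus}\label{sec:calculus}

The material in this section is classical, see \cite{Privault}. Only the first three paragraphs are used for the main theorem.

\paragraph{Chaos decomposition.}
We realize $X$ as the coordinate sequence on $\Omega=\{-1,+1\}^\NN$ and write $\|\cdot\|_\alpha$ for the norm of $L^\alpha(\Omega)$. Put $Y_k:=(X_k-p_k+q_k)/(2\sqrt{p_kq_k})$ and $Y_S:=\prod_{k\in S}Y_k$ for finite $S\subset\NN$. The $Y_S$ are orthonormal and span the functionals of finitely many coordinates, so they form an orthonormal basis of $L^2(\Omega)$. Thus $F=\sum_S\widehat F(S)Y_S$ with $\widehat F(S):=\EE[FY_S]$. The terms with $|S|=n$ make up the $n$th chaos.

\paragraph{The operators $D$ and $L^{-1}$.}
The variable $D_kF=\sqrt{p_kq_k}\,(F_k^+-F_k^-)$ does not depend on $X_k$. As $0<p_k<1$, the operator $D_k$ is bounded on each $L^\alpha(\Omega)$, $\alpha\ge1$. From $D_kY_k=1$ we get
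\begin{equation}\label{eq:D}
D_kF=\sum_{S\ni k}\widehat F(S)\,Y_{S\setminus\{k\}}\,,\qquad F\in L^2(\Omega)\,.
\end{equation}
We write $F\in\dom(D)$ if $F\in L^2(\Omega)$ and $\sum_k\|D_kF\|_2^2=\sum_S|S|\,\widehat F(S)^2$ is finite. For centred $F\in L^2(\Omega)$, the pseudo-inverse of the Ornstein-Uhlenbeck operator is $L^{-1}F:=-\sum_{S\neq\emptyset}|S|^{-1}\widehat F(S)Y_S$. It clearly belongs to $\dom(D)$.

\paragraph{Covariance identity.}
Let $F,G\in L^2(\Omega)$ with $\EE[F]=0$. Parseval's identity and \eqref{eq:D} give
\begin{equation}\label{eq:cov}
\EE[FG]=\sum_{k=1}^\infty\sum_{S\ni k}\frac{\widehat F(S)\widehat G(S)}{|S|}=\sum_{k=1}^\infty\EE\big[(-D_kL^{-1}F)\,D_kG\big]\,,
\end{equation}
all series being absolutely convergent.

\paragraph{Poincar\'e inequality and product formula.}
For $G\in L^2(\Omega)$ we have
\begin{equation}\label{eq:poincare}
\Var(G)=\sum_{S\ne\emptyset}\widehat G(S)^2\le\sum_S|S|\,\widehat G(S)^2=\sum_{m=1}^\infty\|D_mG\|_2^2\,.
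\end{equation}
Checking the two cases $X_m=\pm1$ shows that
\begin{equation}\label{eq:product}
D_m(GH)=(D_mG)H+G(D_mH)-\frac{X_m}{\sqrt{p_mq_m}}(D_mG)(D_mH)\,.
\end{equation}

\paragraph{Mehler's formula.}
For $r\in\{1,2\}$ let $V$ be independent of $X$ with density $rv^{r-1}$ on $(0,1)$. Given $X$ and $V$, keep each coordinate of $X$ independently with probability $V$, and otherwise replace it by a fresh independent copy. The resulting sequence $X'$ has the law of $X$. Hence $K_rG:=\EE[G(X')\,|\,X]$ defines a contraction on each $L^\alpha(\Omega)$, $\alpha\ge1$. Since $K_rY_S=\EE[V^{|S|}]\,Y_S=\frac{r}{|S|+r}Y_S$, it follows from \eqref{eq:D} that, for centred $F\in L^2(\Omega)$,
\begin{equation}\label{eq:mehler}
-D_kL^{-1}F=K_1D_kF\,,\qquad -D_mD_kL^{-1}F=\tfrac12K_2D_mD_kF\,.
\end{equation}

\section{Multivariate normal approximation}

\subsection{The Malliavin-Stein bound}\label{sec:main}

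For $g:\RR^d\to\RR$ let $M_r(g)$ be the largest supremum norm of a partial derivative of $g$ of order $r$. The distance between integrable random vectors that we consider is
\[
d_4(\bF,\bN):=\sup_g\big|\EE[g(\bF)]-\EE[g(\bN)]\big|\,,
\]
where $g$ is four times partially differentiable and $M_r(g)\le1$ for $r=1,\ldots,4$. It suffices to take smooth $g$. Indeed, convolution with a smooth probability density supported in $[-\varepsilon,\varepsilon]^d$ increases no $M_r(g)$ and changes $g$ by at most $d\varepsilon$.

For a vector $\bF$ with centred components $F_1,\ldots,F_d\in\dom(D)$ we apply $D_k$ componentwise and put
\[
|D_k\bF|_1:=\sum_{j=1}^d|D_kF_j|\,,\qquad
\Gamma_{ij}:=\langle DF_j,-DL^{-1}F_i\rangle_{\ell^2(\NN)}=\sum_{k=1}^\infty(D_kF_j)(-D_kL^{-1}F_i)\,.
\]
The last series converges in $L^1(\Omega)$ by the Cauchy-Schwarz inequality.

\begin{theorem}\label{thm:main}
Let $F_1,\ldots,F_d\in\dom(D)$ be centred, and let $\bN$ be a centred Gaussian vector in $\RR^d$ with an arbitrary, possibly singular, covariance matrix $\Sigma$. Put
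\begin{align*}
A_1&:=\frac12\sum_{i,j=1}^d\EE\big[|\Sigma_{ij}-\Gamma_{ij}|\big]\,,\\
A_2&:=\frac14\sum_{i=1}^d\sum_{k=1}^\infty\frac{|p_k-q_k|}{\sqrt{p_kq_k}}\,\EE\big[|D_k\bF|_1^2\,|D_kL^{-1}F_i|\big]\,,\\
A_3&:=\frac5{24}\sum_{i=1}^d\sum_{k=1}^\infty\frac1{p_kq_k}\,\EE\big[|D_k\bF|_1^3\,|D_kL^{-1}F_i|\big]\,.
\end{align*}
Then
\[
d_4(\bF,\bN)\le A_1+\tfrac23A_2+\tfrac1{10}A_3\,.
\]
\end{theorem}

\begin{remark}
The quantities $A_1,A_2,A_3$ are exactly those of \cite[Theorem 3.1]{KT}. That theorem asserts $d_4(\bF,\bN)\le A_1+A_2+A_3$ under the additional assumption that $\sum_k(p_kq_k)^{-1}\EE[(D_kF_i)^4]<\infty$ for every $i$. It is therefore contained in Theorem \ref{thm:main}.
\end{remark}

The proof starts from the trapezoidal rule with unequal weights.

\begin{lemma}\label{lem:trapezoid}
If $\varphi\in C^3([0,1])$ and $p+q=1$, then
\[
\big|\varphi(1)-\varphi(0)-p\varphi'(1)-q\varphi'(0)\big|\le\frac{|p-q|}2\|\varphi''\|_\infty+\frac1{12}\|\varphi'''\|_\infty\,.
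\]
\end{lemma}

\begin{proof}
Two integrations by parts give the usual trapezoidal rule
\[
\varphi(1)-\varphi(0)-\frac{\varphi'(1)+\varphi'(0)}2=-\frac12\int_0^1s(1-s)\varphi'''(s)\,ds\,,
\]
and $\int_0^1s(1-s)\,ds=\frac16$. Changing the weights to $p$ and $q$ adds $\frac{q-p}2(\varphi'(1)-\varphi'(0))$ to the left side.
\end{proof}

\begin{lemma}\label{lem:ibp}
Let $\bF$ be as in Theorem \ref{thm:main}, and let $f\in C^3(\RR^d)$ with $M_1(f),M_2(f),M_3(f)<\infty$. Then, for each $i$,
\begin{multline*}
\Big|\EE[F_if(\bF)]-\sum_{j=1}^d\EE[\Gamma_{ij}\,\partial_jf(\bF)]\Big|\\
\le\sum_{k=1}^\infty\EE\Big[\Big(\frac{M_2(f)}2\,\frac{|p_k-q_k|}{\sqrt{p_kq_k}}\,|D_k\bF|_1^2+\frac{M_3(f)}{12\,p_kq_k}\,|D_k\bF|_1^3\Big)|D_kL^{-1}F_i|\Big]\,.
\end{multline*}
\end{lemma}

\begin{proof}
As $f$ is Lipschitz, $f(\bF)\in L^2(\Omega)$. By \eqref{eq:cov} and the $L^1$-convergence of the series for $\Gamma_{ij}$, the difference on the left equals
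\[
\sum_{k=1}^\infty\EE\Big[\big(D_kf(\bF)-\nabla f(\bF)\cdot D_k\bF\big)(-D_kL^{-1}F_i)\Big]\,.
\]
In the $k$th summand only $\nabla f(\bF)$ depends on $X_k$. Integrating out $X_k$ replaces it by $p_k\nabla f(\bF_k^+)+q_k\nabla f(\bF_k^-)$. The first factor under the expectation then becomes
\[
\sqrt{p_kq_k}\,\big(\varphi(1)-\varphi(0)-p_k\varphi'(1)-q_k\varphi'(0)\big)\,,\qquad\text{where}\quad
\varphi(s):=f\big(\bF_k^-+s(\bF_k^+-\bF_k^-)\big)\,.
\]
Since $\|\varphi^{(r)}\|_\infty\le M_r(f)\,(p_kq_k)^{-r/2}|D_k\bF|_1^r$ for $r=2,3$, the claim follows from Lemma \ref{lem:trapezoid}.
\end{proof}

We also use Gaussian integration by parts: if $h\in C^1(\RR^d)$ has a bounded gradient, then $\EE[N_ih(\bN)]=\sum_j\Sigma_{ij}\EE[\partial_jh(\bN)]$. It follows from the one-dimensional formula on writing $\bN$ as $\Sigma^{1/2}$ times a standard Gaussian vector.

\begin{proof}[Proof of Theorem \ref{thm:main}]
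Take $\bN$ independent of $\bF$, and let $g$ be smooth with $M_1(g),\ldots,M_4(g)\le1$. Put
\[
\bZ_t:=t\bF+\sqrt{1-t^2}\,\bN\,,\qquad\Psi(t):=\EE[g(\bZ_t)]\,,\qquad
f_{i,t}(x):=\EE\big[(\partial_ig)(tx+\sqrt{1-t^2}\,\bN)\big]\,.
\]
Then $M_r(f_{i,t})\le t^r$ for $r=1,2,3$. By dominated convergence, $\Psi$ is continuous on $[0,1]$ and continuously differentiable on $(0,1)$. Gaussian integration by parts, applied conditionally on $\bF$, gives
\[
\Psi'(t)=\sum_{i=1}^d\EE\Big[\Big(F_i-\frac{tN_i}{\sqrt{1-t^2}}\Big)(\partial_ig)(\bZ_t)\Big]
=\sum_{i=1}^d\EE[F_if_{i,t}(\bF)]-\sum_{i,j=1}^d\Sigma_{ij}\,\EE[\partial_jf_{i,t}(\bF)]\,.
\]
Replacing $\Sigma_{ij}$ by $\Gamma_{ij}$ inside the last expectation changes the right side by at most $2tA_1$. What is left is bounded by Lemma \ref{lem:ibp}, so that
\[
|\Psi'(t)|\le2tA_1+\frac{t^2}2\cdot4A_2+\frac{t^3}{12}\cdot\frac{24}5A_3\,.
\]
Integrating over $(0,1)$, we obtain $|\EE[g(\bF)]-\EE[g(\bN)]|=|\Psi(1)-\Psi(0)|\le A_1+\frac23A_2+\frac1{10}A_3$.
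\end{proof}

\subsection{The second-order Poincar\'e inequality}\label{sec:poincare}

We now eliminate $L^{-1}$ from the bound.

\begin{theorem}\label{thm:second}
In the setting of Theorem \ref{thm:main}, suppose that $D_kF_i\in L^4(\Omega)$ for all $k$ and $i$. Put
\begin{align*}
B_1(i,j)&:=\Big(\frac{15}4\sum_{k,\ell,m=1}^\infty\|(D_kF_i)(D_\ell F_i)\|_2\,\|(D_mD_kF_j)(D_mD_\ell F_j)\|_2\Big)^{1/2},\\
B_2(i,j)&:=\Big(\frac34\sum_{k,\ell,m=1}^\infty\frac1{p_mq_m}\|(D_mD_kF_i)(D_mD_\ell F_i)\|_2\,\|(D_mD_kF_j)(D_mD_\ell F_j)\|_2\Big)^{1/2},\\
B_3(i,j)&:=\frac{d^{3/2}}2\sum_{k=1}^\infty\frac{|p_k-q_k|}{\sqrt{p_kq_k}}\|D_kF_i\|_2\,\|D_kF_j\|_4^2\,,\\
B_4(i,j)&:=\frac{5d^2}{12}\sum_{k=1}^\infty\frac1{p_kq_k}\|D_kF_i\|_4\,\|D_kF_j\|_4^3\,.
\end{align*}
Then
\[
d_4(\bF,\bN)\le\frac12\sum_{i,j=1}^d\Big[|\Sigma_{ij}-\cov(F_i,F_j)|+\sqrt{\tfrac35}\,B_1(i,j)+\tfrac1{\sqrt3}B_2(i,j)+\tfrac2{3\sqrt d}B_3(i,j)+\tfrac1{10}B_4(i,j)\Big]\,.
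\]
\end{theorem}

In \cite[Theorem 3.7]{KT} the same quantities $B_1,\ldots,B_4$ appear with coefficient $1$, under stronger assumptions.

\begin{proof}
Let $G_k,H_k\in L^4(\Omega)$ for $k\le n$, and let $r\in\{1,2\}$. Apply the conditional Jensen inequality, expand the square and use the Cauchy-Schwarz inequality to get
\begin{equation}\label{eq:cs}
\Big\|\sum_{k\le n}G_k\,K_rH_k\Big\|_2^2\le\EE\Big[\Big(\sum_{k\le n}G_k(X)H_k(X')\Big)^2\Big]\le\sum_{k,\ell\le n}\|G_kG_\ell\|_2\,\|H_kH_\ell\|_2\,.
\end{equation}
Let $\Gamma_{ij}^{(n)}$ be the $n$th partial sum of the series for $\Gamma_{ij}$. By \eqref{eq:mehler} it lies in $L^2(\Omega)$, and \eqref{eq:product} and \eqref{eq:mehler} give
\begin{align*}
D_m\Gamma_{ij}^{(n)}&=\sum_{k\le n}(D_mD_kF_j)\,K_1D_kF_i+\frac12\sum_{k\le n}(D_kF_j)\,K_2D_mD_kF_i\\
&\qquad-\frac{X_m}{2\sqrt{p_mq_m}}\sum_{k\le n}(D_mD_kF_j)\,K_2D_mD_kF_i\,.
\end{align*}
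Now use \eqref{eq:poincare}, the triangle inequality in $L^2(\Omega\times\NN)$, and \eqref{eq:cs} for each of the three sums. This yields
\[
\EE\big[|\Gamma_{ij}^{(n)}-\EE[\Gamma_{ij}^{(n)}]|\big]\le\Big(\sum_{m=1}^\infty\|D_m\Gamma_{ij}^{(n)}\|_2^2\Big)^{1/2}\le\frac{2B_1(i,j)+B_1(j,i)}{\sqrt{15}}+\frac{B_2(i,j)}{\sqrt3}\,.
\]
As $n\to\infty$, $\Gamma_{ij}^{(n)}\to\Gamma_{ij}$ in $L^1(\Omega)$, and $\EE[\Gamma_{ij}]=\cov(F_i,F_j)$ by \eqref{eq:cov}. Summing over $i$ and $j$ therefore gives
\[
A_1\le\frac12\sum_{i,j=1}^d\Big[|\Sigma_{ij}-\cov(F_i,F_j)|+\sqrt{\tfrac35}\,B_1(i,j)+\tfrac1{\sqrt3}B_2(i,j)\Big]\,.
\]
Finally, $|D_k\bF|_1^s\le d^{s-1}\sum_j|D_kF_j|^s$ for $s=2,3$, and $\|D_kL^{-1}F_i\|_\alpha\le\|D_kF_i\|_\alpha$ for $\alpha=2,4$ by \eqref{eq:mehler}. H\"older's inequality thus shows that
\[
A_2\le\frac1{2\sqrt d}\sum_{i,j=1}^dB_3(i,j)\,,\qquad A_3\le\frac12\sum_{i,j=1}^dB_4(i,j)\,.
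\]
It remains to insert the three estimates into Theorem \ref{thm:main}.
\end{proof}

\section{Application to weighted sums and optimality of the constants}\label{sec:sums}

Let $d=1$ and $F=\sum_ka_kY_k$ with $(a_k)\in\ell^2(\NN)$. Then $D_kF=-D_kL^{-1}F=a_k$. For a centred Gaussian variable $N$ of variance $\Sigma$, Theorem \ref{thm:main} reads
\[
d_4(F,N)\le\frac12\Big|\Sigma-\sum_{k=1}^\infty a_k^2\Big|+\frac16\sum_{k=1}^\infty\frac{|p_k-q_k|}{\sqrt{p_kq_k}}|a_k|^3+\frac1{48}\sum_{k=1}^\infty\frac{a_k^4}{p_kq_k}\,,
\]
the three terms being $A_1$, $\frac23A_2$ and $\frac1{10}A_3$. For $n$ symmetric signs with weights $n^{-1/2}$ and $\Sigma=1$, the bound is $1/(12n)$. Sums with at most one term already show that the constants are best possible.

\begin{proposition}
Suppose that $c_1,c_2,c_3\in[0,\infty)$ are such that $d_4(\bF,\bN)\le c_1A_1+c_2A_2+c_3A_3$ for all Rademacher sequences and all $\bF$ and $\bN$ as in Theorem \ref{thm:main}. Then $c_1\ge1$, $c_2\ge\frac23$ and $c_3\ge\frac1{10}$.
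\end{proposition}

\begin{proof}
Let $d=1$, $\Sigma=a^2$ and $a\downarrow0$. Both $\sin$ and $\cos$ are admissible test functions, with $\EE[\sin N]=0$ and $\EE[\cos N]=e^{-a^2/2}$.

For $F=0$ we have $A_2=A_3=0$ and $d_4(F,N)\ge1-e^{-a^2/2}\sim a^2/2=A_1$. Hence $c_1\ge1$.

For $F=aY_1$ with $p_1\ne q_1$ we have $A_1=0$ and $A_3=O(a^4)$. Since $\EE[Y_1^3]=(q_1-p_1)/\sqrt{p_1q_1}$,
\[
d_4(F,N)\ge\big|\EE[\sin(aY_1)]\big|\sim\frac{|p_1-q_1|}{6\sqrt{p_1q_1}}\,a^3=\frac23A_2\,.
\]
Hence $c_2\ge\frac23$.

For $F=aY_1$ with $p_1=q_1$ we have $A_1=A_2=0$ and $d_4(F,N)\ge|\cos a-e^{-a^2/2}|\sim a^4/12=\frac1{10}A_3$. Hence $c_3\ge\frac1{10}$.
\end{proof}

\end{document}
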